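# Condensation and heat capacity of Ne and Xe in the grooves of a bundle of carbon nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Lennard-Jones gas in a planar array of smooth, parallel grooves is treated with no lattice or mean-field approximation and no cutoff of the interaction. We prove that its adsorption isotherm jumps at every sufficiently low temperature if the grooves are at least $4\sigma$ apart and bind strongly enough. The heat capacity at fixed coverage therefore has a true singularity. The spacing condition holds for Ne and Xe on (10,10) tubes, and it is the only condition needed when the atoms are confined to the groove axes.

## I. Introduction

The grooves on the outside of a nanotube bundle hold adsorbed atoms in nearly one-dimensional chains. Shai, Urban and Cole [1], extending a study of Ar [2], simulated Ne and Xe there and associated peaks in the heat capacity $C(T)$ with reordering and melting. Their cell held one groove of length $10\sigma$. For such a finite system $C(T)$ is analytic, so the question of a true transition remained open. Other work on the heat capacity has addressed phonons [3] and thermal vacancies [4].

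The weak attraction between channels has long been expected to cause condensation. The evidence comes from simulations [5], lattice gases, and a mean-field treatment of the coupling [6,7]. The closest work is that of Gatica, Calbi and Cole [7]. Rigorous results exist for an isolated Lennard-Jones chain [8] and for weakly coupled Ising chains [9]. Continuum transitions have been proved using a special symmetry, very slow decay, Kac or saturated interactions, or specially constructed pair potentials [10]. We know of no published proof for the 12-6 potential on a smooth substrate. No symmetry relates the two phases, and the dense phase can slide and may order [11], which obstructs the usual expansions.

We use the geometry of Ref. [1], with infinitely many grooves. The gas-gas well depth, the length $2^{1/6}\sigma$ and $k_B$ are set to 1, so every pair interacts through $u(r)=r^{-12}-2r^{-6}$. Atoms move in the slab $0\le z\le H$. The substrate potential $V(x,z)\ge0$ has period $d$ in $x$. It vanishes, and is continuous, on the groove axes $(x,z)=(kd,z_0)$. Strong binding means that, for some small $\eta$,

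$$V\ge 1/\eta\quad\text{at points farther than }\eta\text{ from every axis}.\tag{1}$$

Any continuous potential with one minimum per period satisfies Eq. (1) if its strength is increased sufficiently.

The coverage $\rho$ is the number of atoms per unit groove length. Let $p(\mu)$ be the line pressure at activity $e^{\mu/T}$, and $f(T,\rho)$ the configurational free energy per unit length. We take from the standard theory of stable, tempered potentials [12] that these thermodynamic limits exist and that $f=\sup_\mu(\mu\rho-p)$.

**Theorem.** *Let $d\ge4\sigma$. There is an $\eta>0$, depending only on $d$ and $H$, such that for every $V$ obeying Eq. (1) the following hold with some $T_0>0$.*

*(a) For each $T<T_0$, the coverage $\partial p/\partial\mu$ jumps at some $\mu_c(T)$ from at most $0.01$ to at least $0.98$.*

*(b) For all but at most two $\rho\in[0.01,0.98]$, the heat capacity fails to be analytic at some finite $T\ge T_0$.*

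*Both statements also hold for atoms confined to the axes, assuming only $d\ge4\sigma$.*

The proof cuts the equilibrium state into dense and dilute domains and reassembles each kind into a homogeneous trial state. It borrows the contours of Pirogov–Sinai theory [13], Matheron's "dead leaves" tessellation [14], and the chain-rule argument behind Shearer's entropy inequality [15]. No cluster expansion is used.

Section II derives energy bounds for chains. Section III constructs the domains, and Sec. IV proves (a). Section V treats the heat capacity, and Sec. VI discusses the assumptions.

## II. Calculations for one and two chains

In this section all atoms lie on axes. A *chain* $\xi$ is a finite set of points on one axis. It is *separated* if all gaps between consecutive atoms are at least $0.85$. "Above" and "below" refer to the coordinate $y$ along the groove.

Atoms $k$ grooves apart have attractive energy $-w_k(y)$, where

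$$w_k(y)=\frac{2}{(k^2d^2+y^2)^3},\qquad \int w_k\,dy=\frac{J}{k^5},\qquad J=\frac{3\pi}{4d^5}\le0.0041 .$$

Since $d^6\ge2048$, their repulsion is at most $w_k/4096$. Put $w=\sum_{k\ge1}w_k$ and $w_k(\xi,\xi')=\sum_{y\in\xi,\,y'\in\xi'}w_k(y-y')$.

Comparison of sums with integrals gives three bounds. If the gaps of $\xi$ are at least $r$, then

$$\sum_{y'\in\xi}w_k(y-y')\le(1/r+0.24)Jk^{-5}.\tag{2}$$

For separated chains on opposite sides of a plane of constant $y$, with $r=0.85$,

$$w_k(\xi,\xi')\le w_k(0)+\frac{J}{rk^5}+\frac1{2r^2k^4d^4}\le0.0101\,k^{-4}.\tag{3}$$

If their union is also separated,

$$2w(\xi,\xi')\le\sum_k\Big(\frac{J}{rk^5}+\frac1{r^2k^4d^4}\Big)\le0.015.\tag{4}$$

The Fourier transform of $w_k$ is $\hat w_k(q)=Jk^{-5}e^{-x}(1+x+x^2/3)>0$, with $x=kd|q|$. Thus $\|\xi\|_k^2=w_k(\xi,\xi)$ defines a norm on signed measures, and

$$-w_k(\xi,\xi')=\tfrac12\|\xi-\xi'\|_k^2-\tfrac12\|\xi\|_k^2-\tfrac12\|\xi'\|_k^2.\tag{5}$$

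### A. One chain

Equation (5) suggests the effective pair potential $u-2w$. In the variable $s=r^{-6}$ it is

$$\varphi(s)=s^2-2s-\chi(s),\qquad\chi(s)=2w(s^{-1/6}).$$

Here $\chi(0)=0$, and $\chi'(s)=4\sum_k(1+k^2d^2s^{1/3})^{-4}$ is positive, decreasing and convex. Hence $\varphi''\ge2$.

Let $\alpha=a^{-6}$ minimize $\sum_{n\ge1}\varphi(\alpha n^{-6})$, and put $s_n=\alpha n^{-6}$. Then

$$\sum_ns_n\varphi'(s_n)=0,\qquad\mu_0:=\sum_n\varphi(s_n)-w(0)<-1.03.\tag{6}$$

Because $0\le\sum s_n\chi'(s_n)\le\sum\chi(s_n)\le J\zeta(5)/a$, the first relation gives $1.017<\alpha<1.02$. So $a\approx0.997$, and $\varphi'(s_n)<0$ for $n\ge2$.

For a chain of $N$ atoms with Lennard-Jones energy $U(\xi)$, define

$$e(\xi)=U(\xi)-w(\xi,\xi)-\mu_0N .$$

We compare each long bond with the gaps it spans, a device familiar from the study of isolated chains. Close the chain into a cycle with one infinite gap, and assign $t=g^{-6}$ to each gap $g$. A *string* is a sequence of $n$ consecutive gaps of the cycle. There are $N$ strings for each $n\ge1$. For a string of total length $s^{-1/6}$, on which $t$ has mean $\bar t$, put

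$$\theta=\big[\varphi(s)-\varphi(s_n)-\varphi'(s_n)(s-s_n)\big]-\varphi'(s_n)\,(n^{-6}\bar t-s).\tag{7}$$

The bracket is at least $(s-s_n)^2$. The last term vanishes for $n=1$ and is nonnegative otherwise, by Jensen's inequality. By Eq. (6), the sum of $\theta$ over all strings is exactly $e(\xi)$.

Let $I(\xi)$ be the sum over strings that avoid the infinite gap, and let $Q(\xi)=\sum(t-\alpha)^2$ over the finite gaps. Every nonempty chain obeys

$$e\ge\alpha^2+I,\qquad I\ge Q.\tag{8}$$

For a separated chain of more than 40 atoms we can identify the end energies. Strings with $n\le20$ that contain the infinite gap have $s=0$. Their $\theta$ is affine in the $t$'s, with nonnegative coefficients. Splitting the constant term evenly, we write their sum as $b^++b^-$. Here $b^+$ depends only on the top 20 atoms and $b^-$ only on the bottom 20.

For each $n>20$, at most $n$ strings contain the infinite gap. Each has $\theta\le|\varphi(s_n)|\max(1,\bar t/\alpha)\le2.1n^{-5}$, since $2w(r)\le0.67r^{-5}$. Therefore

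$$0\le e-I-b^+-b^-\le10^{-4},\qquad b^\pm\ge\alpha^2/2>1/2.\tag{9}$$

We also need an upper bound on $\theta$ when all $t\ge0.3\alpha$. Let $Q_{\rm str}$ be the sum of $(t-\alpha)^2$ over the string. Since $n^6s$ lies between the extreme values of $t$, we have $(n^6s-\alpha)^2\le Q_{\rm str}$.

Because $\varphi''$ decreases, the bracket in Eq. (7) divided by $(s-s_n)^2$ is largest at $s=0$. The bracket is thus at most $[n^{-12}+\chi(s_n)-s_n\chi'(s_n)]Q_{\rm str}$. The tangent to $g^{-6}$ at $a$ bounds $\bar t-n^6s$ by the mean of $\alpha[x-1+6(x^{-1/6}-1)]$, where $x=t/\alpha$. This expression is at most $1.3(t-\alpha)^2$ for $x\ge0.3$.

It follows that $\theta\le\kappa_nQ_{\rm str}$, with $\kappa_1=1+\chi(s_1)$ and $\kappa_n=n^{-12}+2.6n^{-7}+\chi(s_n)$ for $n\ge2$. Equation (4) gives $\sum n\chi(s_n)\le0.015$, so

$$\sum_nn\kappa_n\le1.07,\qquad\sum_n(n-1)\kappa_n\le0.039.\tag{10}$$

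### B. Two parallel chains

Set $\ell=2/J>487$. Call a chain *regular* if $Q\le0.53$, every gap has $(t-\alpha)^2\le1/2$, and its end atoms lie in $[-0.26,1.25]$ and $[\ell-1.25,\ell]$. Its gaps then lie in $[0.91,1.22]$.

Let $\varrho=1/g$ on each gap, $\varrho=1/a$ for a distance $a/2$ beyond each end, and $\varrho=0$ elsewhere. Then $\xi=\varrho+F''$. The function $F$ equals $(y-y_1)(y_2-y)/2g$ on a gap $(y_1,y_2)$, and rises to the constant $a/8$ beyond the ends.

The mean of $(F-1/12)^2$ over a gap is $g^2/720+(g-1)^2/144\le0.00241$. Its integral over $[-0.76,\ell+0.5]$ is therefore at most $0.0025\ell$. Also $|1/g-1/a|\le0.26|t-\alpha|$, so $\varrho-1/a$ has $L^2$ norm at most $0.21$ on the support of $\varrho$. Two regular chains thus have

$$\|F_1-F_2\|_{L^2}^2\le0.01\ell,\qquad\|\varrho_1-\varrho_2\|_{L^2}\le\sqrt{2.76}/a+0.42\le2.1 .$$

Maximizing term by term gives $q^4\hat w_k\le0.4Jk^{-5}$. Hence $\|\xi_1-\xi_2\|_k\le(\sqrt{0.008}+2.1\sqrt J)k^{-5/2}$. By Eq. (2), the repulsion between the chains is at most $0.00084k^{-5}$. Whatever their registry,

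$$\tfrac12\|\xi_1-\xi_2\|_k^2+\text{repulsion}\le0.026\,k^{-5}.\tag{11}$$

Finally, $N=\int\varrho\ge(\ell-2.5)/a-0.21\sqrt{\ell+1}$. Each atom contributes at least $1.22^{-1}\int_0^dw_1>0.37J$ to $\|\xi\|_1^2$. So a regular chain has

$$N\ge0.985\ell,\qquad\tfrac12\|\xi\|_1^2\ge1/4.\tag{12}$$

## III. Domains at finite coverage

We return to three dimensions and restrict $\mu$ to $|\mu-\mu_0|\le0.001J$. For a configuration $\omega$, let $G(\omega)$ be its total potential energy minus $\mu N$. The letter $c$ denotes constants depending only on $d$ and $H$.

Divide the slab into cells $i\in\mathbb Z^2$ of width $d$, length $\ell$ and volume $v$, each centered in $x$ on a groove. Cell $i$ holds $N_i$ atoms. We call it *empty* if $N_i=0$. We call it *full* if:

- its atoms lie within $\eta$ of the axis;
- none of them has another atom within distance $0.86$;
- their projection $\xi_i$ on the axis has $Q<1/2$ and reaches to within $1.25$ of both ends of the cell.

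All other cells are *bad*.

### A. Energies of cells

For a full cell, put $\psi_h(i)=b^\pm(\xi_i)$ for $h=(0,\pm1)$ and $\psi_h(i)=\frac12\|\xi_i\|_k^2$ for $h=(\pm k,0)$. In all other cases $\psi_h(i)=0$. With $\Phi_{ij}$ the interaction of two cells, define

$$\Psi_i=G(\omega_i)-\sum_h\psi_h(i),\qquad\Psi_{ij}=\Phi_{ij}+\psi_{j-i}(i)+\psi_{i-j}(j).$$

These terms sum to $G(\omega)$. We always have $\Psi_{ij}\ge\Phi_{ij}\ge-c|i-j|^{-6}N_iN_j$.

For two full cells, projection on the axes changes $\Phi_{ij}$ by at most $c\eta|i-j|^{-6}$. After projection, Eqs. (5), (9) and (3) give $\Psi_{ij}\ge-m_{j-i}$, where, for $k\ne0$,

$$m_{(k,0)}=0,\qquad m_{(0,\pm1)}=2\times10^{-4},\qquad m_{(k,\pm1)}=0.0101k^{-4}.\tag{13}$$

The middle case uses $\Phi_{ij}=e(\xi_i\cup\xi_j)-e(\xi_i)-e(\xi_j)+2w(\xi_i,\xi_j)$.

A separated chain in one cell has at most $1.2\ell$ atoms. For *distant* pairs, meaning $|h_2|\ge2$, we may therefore take $m_h=2(1.2\ell)^2[h_1^2d^2+(|h_2|-1)^2\ell^2]^{-3}$. Their sum, even weighted by $|h_1|+|h_2|$, is below $10^{-4}$.

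Now let $\mathcal B$ be a set of bad cells and $\mathcal F_0$ a set of full cells. Suppose every nonempty cell directly above or below a member of $\mathcal B$ belongs to $\mathcal B\cup\mathcal F_0$. We claim that

$$G(\omega_{\mathcal B})+\sum_{i\in\mathcal F_0,\,j\in\mathcal B}[\Phi_{ij}+\psi_{j-i}(i)]\ge(0.45-c\eta)|\mathcal B|.\tag{14}$$

To prove this, we first remove atoms from $\mathcal B$ one at a time, lowering the energy by at least 1 with each removal.

1. If the smallest interatomic distance is $r$, an atom of the closest pair has energy at least $r^{-12}-cr^{-6}$. Remove such atoms until $r$ exceeds a small absolute constant.
2. Remove the atoms farther than $\eta$ from the axes. Each has energy at least $1/\eta-c$.
3. Project all remaining atoms on the axes. This raises the energy by at most $c\eta|\mathcal B|$.
4. If the smallest gap $r$ is below $0.85$, put $t=r^{-6}>2.65$ and remove an atom at that gap. Its interaction is at least $t^2-2t-1-4[\zeta(6)-1]t-0.005t$, the last term coming from Eq. (2). Since $-\mu>1$, the gain exceeds $t^2-2.08t>1$.

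All chains are now separated. Apply Eq. (5) to pairs in the same row. The self terms of the full cells cancel against $\psi$. Each bad cell is left with $e(\xi_j)-(\mu-\mu_0)|\xi_j|$.

Next consider a maximal run of cells of $\mathcal B$ along a groove, together with any full cells at its two ends. Since $u\ge u-2w$, and the two full cells attract, the run contributes at least $e$ of the combined chain minus $e$ of the full cells. By Eqs. (8) and (9), after the longitudinal $\psi$'s are added, this is at least

$$\sum(t-\alpha)^2+\tfrac12(\text{number of free ends})-2\times10^{-4}.$$

The sum is over gaps not internal to a full cell. A free end is an end of the combined chain on a side that has no full cell.

These gains supply $1/2$ to every bad cell:

- A cell that lost an atom, or had an atom within $0.86$ of a removed one, takes half of that removal's gain. At most two cells claim one removal.
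- A cell at a gap of at most $0.86$ takes half of $(t-\alpha)^2>2$.
- A cell with $Q\ge1/2$ uses its own gaps.
- Any other bad cell has a free end, or borders a gap exceeding $1.25$, for which $(t-\alpha)^2>0.56$. If two cells claim that gap, it exceeds $2.5$ and $(t-\alpha)^2>1$.

The losses per bad cell are at most $4\zeta(4)(0.0101)<0.044$ from diagonal pairs, $0.0024$ from $\mu-\mu_0$, and $3\times10^{-4}$ from the remainders. This proves Eq. (14).

### B. Choice of chemical potential

Take a box of $L\times L$ cells with an empty exterior. Let $\Xi$ be its grand partition function and $\langle\cdot\rangle$ its Gibbs average. Entropies $S$ of configurations are relative to the measure $\sum_Nd^{3N}r/N!$, so a cell has entropy at most $v$. The Gibbs state minimizes $\langle G\rangle-TS$, with minimum $-T\ln\Xi\le0$.

Apply the removals above to the whole box, and Eqs. (5) and (8) to whole grooves. This gives

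$$\tfrac12\langle n_{\rm bad}\rangle-(\mu-\mu_0)\langle\tilde N\rangle\le(c\eta+Tv)L^2-T\ln\Xi.\tag{15}$$

The number $\tilde N$ of surviving atoms lies between $0.985\ell n_{\rm full}$ and $1.2\ell(n_{\rm full}+n_{\rm bad})$. For small $\eta$ and $T$, Eq. (15) gives $\langle n_{\rm bad}\rangle\le0.01L^2$. At $\mu=\mu_0-0.001J$ it also gives $\langle n_{\rm full}\rangle<L^2/3$.

Aligned chains of spacing $a$ have bulk energy at most $\mu_0+0.00032J$ per atom, by Eq. (2). Integrating over small displacements from them gives $T\ln\Xi\ge0.0012L^2$ at $\mu=\mu_0+0.001J$, for small $T$ and large $L$. There Eq. (15) forces $\langle n_{\rm full}\rangle>L^2/3$.

By continuity we may fix $\mu=\mu_L$ so that $\langle n_{\rm full}\rangle=L^2/3$.

### C. Removal of rare contours

Group the cells into $R\times R$ squares. A square is *correct* if it and its eight neighbors are entirely full or entirely empty. A *contour* $\gamma$ is a component of incorrect squares, together with the labels of its cells. Diagonal contact counts as connection, and $|\gamma|$ is the number of squares.

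The *hull* of $\gamma$ is $\gamma$ together with the regions it encloses. We use two standard facts [13]. Distinct hulls are nested or do not touch. The exterior squares touching a contour are correct and share one label.

Classify all possible contours in order of decreasing hull size. Let $P_\gamma$ be the probability that $\gamma$ occurs and is not enclosed by an occurring rare contour. Call $\gamma$ *rare* if $P_\gamma<e^{-K|\gamma|}$.

Given $\omega$, relabel the hull of each outermost rare contour with its exterior label. No atoms are moved. Call the new labeling $\tau$. Let $\mathcal F,\mathcal E,\mathcal B$ be its full, empty and bad sets within the box enlarged by $3R$ cells on each side. Let $X$ consist of $\mathcal B$, the cells having a nearest neighbor with different $\tau$, and the outer layer of the enlarged box. This construction has three properties.

**(i)** Each cell is relabeled with probability at most $\delta=\sum_{m\ge1}(c\,3^{R^2}e^{-K})^m$, which is small for large $K$. In particular, $A=\langle|\mathcal F|\rangle$ and $A'=\langle|\mathcal E|\rangle$ both exceed $L^2/4$.

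**(ii)** No label is changed within distance $R$ of $X$. Indeed, relabeling changes no neighbor of a square outside the relabeled hulls, and makes every square inside them correct. The incorrect squares of $\tau$ are thus exactly those of the surviving contours.

**(iii)** The surviving contours determine $\tau$, and each occurs with probability $P_\gamma\ge e^{-K|\gamma|}$. Each of their squares has a cell of $X$ in its $3\times3$ neighborhood. The Shannon entropy of $\tau$ therefore obeys

$$S(\tau)\le\sum_{\gamma\text{ not rare}}P_\gamma(1-\ln P_\gamma)\le9(K+1)\langle|X|\rangle.\tag{16}$$

### D. Cutting the state apart

There is no hard core, so crowding must be controlled. Take $T\le1/[9(K+1)]$, and erase all atoms in the translate $X+h$. The entropy falls by at most $S(\tau)+v\langle|X|\rangle$. By the variational principle, $\langle G\rangle$ falls by at most $c\langle|X|\rangle$.

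On the other hand, $u\ge r^{-12}/2-2$, and among $N\ge2$ atoms in a cell two lie within $cN^{-1/3}$. Thus $G$ falls by at least

$$\sum_{i\in X+h}\Big[c^{-1}N_i^4-c-c\sum_j(1+|i-j|)^{-6}N_iN_j\Big].$$

Let $M=\sup_h\langle\sum_{i\in X}N_{i+h}^4\rangle/\langle|X|\rangle$, which is finite in a finite box. The Cauchy–Schwarz inequality gives $M\le c+c\sqrt M$. The same argument applies with $X$ replaced by the whole box. Hence, for every $h$,

$$\Big\langle\sum_{i\in X}N_{i+h}^4\Big\rangle\le c\langle|X|\rangle,\qquad\Big\langle\sum_iN_i^4\Big\rangle\le cL^2.\tag{17}$$

From here on, $\nu$ denotes errors that can be made arbitrarily small, uniformly in large $L$. We choose first $R$, then $\delta$, then $\eta$, and finally, once $V$ is given, the temperature.

Let $G_{\mathcal F}$ be the sum of all $\Psi_i$ and $\Psi_{ij}$ within $\mathcal F$, so that

$$G(\omega_{\mathcal F})=G_{\mathcal F}+\sum_{i\in\mathcal F,\,j\notin\mathcal F}\psi_{j-i}(i).$$

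Apply Eq. (14), with $\mathcal F_0$ the truly full cells of $\mathcal F$. Let $n_c$ be the mean number of lattice edges joining $\mathcal F$ to $\mathcal E$. Each such edge carries $\psi\ge1/4$, by Eqs. (9) and (12).

The remaining interactions join $\mathcal E$ to its complement, or $\mathcal B$ to $\mathcal F\setminus\mathcal F_0$. By (ii), they vanish unless the displacement $h$ exceeds $R$. A shortest lattice path joining such a pair meets $X$. By Eq. (17), their mean is at least $-c\sum_{|h|>R}|h|^{-5}\langle|X|\rangle$.

Finally, $S(\omega)\le S(\omega_{\mathcal F}|\tau)+S(\omega_{\mathcal E}|\tau)+v\langle|\mathcal B|\rangle+S(\tau)$. We obtain

$$-T\ln\Xi\ge\langle G_{\mathcal F}\rangle-TS(\omega_{\mathcal F}|\tau)+\langle G(\omega_{\mathcal E})\rangle-TS(\omega_{\mathcal E}|\tau)+0.45\langle|\mathcal B|\rangle+\tfrac14n_c-\nu\langle|X|\rangle.\tag{18}$$

## IV. Coexistence of the two phases

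### A. A dense trial state

A *leaf* is an independent copy of $\mathcal F$, carrying its atoms and their original labels. At each lattice translation, leaves arrive as a Poisson process of unit rate. Each cell of the plane takes its contents from the first leaf that covers it. We call the resulting stationary state the *mosaic*, and write $\mathbb E$ for its averages.

Leaves covering a given cell arrive at rate $A$. Any one-cell quantity $g$ therefore has mean $\bar g=\langle\sum_{i\in\mathcal F}g_i\rangle/A$.

Let $n_x$ and $n_y$ be the mean numbers of transverse and longitudinal boundary edges of $\mathcal F$. Put

$$D_h=\frac{\langle|\mathcal F\setminus(\mathcal F-h)|\rangle}{A}\le\frac{|h_1|n_x+|h_2|n_y}{2A}.$$

Leaves covering cell $0$ or cell $h$ arrive at rate $A(1+D_h)$. The two cells come from one leaf exactly when the first of these covers both. Thus

$$A\,\mathbb E[\Psi_{0h};\text{ same leaf}]=\frac1{1+D_h}\Big\langle\sum_{i,\,i+h\in\mathcal F}\Psi_{i,i+h}\Big\rangle.\tag{19}$$

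Let $G_0$ be the mean, per cell, of all one-cell terms and all same-leaf pair terms. The prefactor in Eq. (19) raises the sum by at most $D_h$ times its negative part. That part is at most $A[m_h+c(\eta+\sqrt\delta)|h|^{-6}]$, by (i) and Eqs. (13) and (17). Summing over one of each pair $\pm h$ gives

$$AG_0\le\langle G_{\mathcal F}\rangle+0.013n_x+0.012n_y+\nu\langle|X|\rangle.\tag{20}$$

Call an edge a *cut* if its cells come from different leaves. Its probability is at most $n_x/A$ or $n_y/A$, according to its direction. A cut is *clean* if all cells within distance $R$ are truly full. For every edge and every cell $i$,

$$A\,\mathbb E[N_i^4;\text{ cut}]\le c\langle|X|\rangle,\qquad A\,\mathbb P(\text{unclean cut})\le cR^2\delta\langle|X|\rangle.\tag{21}$$

To see this, consider the first leaf touching the edge. For a cut, the edge lies on that leaf's boundary. If cell $i$ comes from that leaf, use (ii) and the first bound of Eq. (17). If it comes from an earlier or a later leaf, independence of Poisson arrivals bounds each contribution to $\mathbb E[g_i;\text{ cut}]$ by $\bar g\,\mathbb P(\text{cut})$, for any $g\ge0$. Take $g=N^4$, or the indicator that a cell is not full.

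### B. Repair of the cuts

We modify every cell that touches a cell from another leaf, diagonal contact included. If it is not full, we empty it. If it is full, we project it on the axis.

At each longitudinal cut between two full cells, we then *rebuild* the upper cell. Its top 20 atoms are kept. The others are replaced by equally spaced atoms joining these to the top atom of the lower cell. The number of new gaps is the integer $m$ nearest to the spanned length divided by $a$.

Here $m\ge464$ and $|g/a-1|\le1/(2m)$. The new gaps therefore contribute at most $9.5/m\le0.021$ to $Q$. For energy accounting the new atoms belong to the upper cell, although one may protrude by up to $0.26$. The rebuilt chain is regular, and we recompute its $\psi$'s.

Compare the energy of this configuration with the terms counted in $G_0$. A changed or missing term either involves a modified cell or joins different leaves. If it contains a rebuilt cell, charge it to the cut beneath that cell, choosing the upper cell if there are two. Otherwise charge it to a cut on a shortest path between its cells, or to one next to the modified cell.

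Each cut receives at most $c(1+|h|)$ terms of displacement $h$. No pair closer than $0.85$ has been created, so each term increases by at most $c(1+|h|)^{-5}(1+N_i+N_j)^2$. By Eq. (21) and the Cauchy–Schwarz inequality, unclean cuts and terms with $|h|>R/2$ cost $\nu\langle|X|\rangle/A$ per cell. So do the projections. Only regular chains remain to be considered.

Missing diagonal and distant terms are negative. A transverse cut is crossed by $k$ pairs of displacement $(k,0)$. By Eq. (11), it costs at most $0.026\zeta(4)<0.029$.

At a longitudinal cut, let $\xi$ be the final lower chain, and let $\xi'$ be rebuilt into $\tilde\xi$. By Eq. (9), the new pair term plus the change in the upper one-cell term is at most

$$I(\xi\cup\tilde\xi)-I(\xi)-I(\xi')+2w(\xi,\tilde\xi)+10^{-4}+|\mu-\mu_0|\,\big||\tilde\xi|-|\xi'|\big| .$$

Only strings containing a new gap can increase $I$. A new gap lies in at most $n$ such strings of $n$ gaps, and an old gap in at most $n-1$. The old gaps have total $Q\le1.03$. The costs are therefore as follows.

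| Contribution | Estimate | Bound |
|---|---|---|
| Strings, Eq. (10) | $1.07(0.021)+0.039(1.03)$ | 0.063 |
| $2w(\xi,\tilde\xi)$ | Eq. (4) | 0.015 |
| Same row, Eq. (11) | $2\zeta(5)(0.026)$ | 0.054 |
| Diagonal pairs below, Eq. (3) | $2\zeta(4)(0.0101)$ | 0.022 |
| All other terms | see below | 0.002 |
| Total | | 0.156 |

The other terms are the remainder $10^{-4}$, the chemical potential term (below $5\times10^{-4}$), the distant pairs, and the row above. The replaced atoms were more than 18 units from that row, so their attraction to it was below $10^{-4}$.

Finally, spread each atom of a modified cell uniformly over a small cube that contains it and lies in the cell it occupies. Since $V$ is continuous on the axes, the cube can be chosen, independently of $T$, so that this costs $\nu\langle|X|\rangle/A$ per cell.

### C. Entropy and the dilute trial state

Order the cells of $\mathcal F$ lexicographically. For fixed $\tau$, let $S_i$ be the entropy of cell $i$ given the earlier cells of $\mathcal F$. Conditioning lowers entropy, so any subset $Y\subset\mathcal F$ has entropy at least $\sum_{i\in Y}S_i$.

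Given all arrival data and labelings $\tau$, the contents of different leaves are independent. Since $S_i$ is a one-cell quantity, the mosaic has conditional entropy at least $S(\omega_{\mathcal F}|\tau)/A$ per cell.

The same data fix the set of modified cells. Discarding their contents loses at most $v$ per cell. Their new contents are a mixture of uniform distributions on cubes, with at most $1.2\ell$ atoms per cell. This loses at most a further amount per cell that is independent of $T$. Removing the conditioning can only increase the entropy.

The trial grand potential per cell, $\Omega$, therefore satisfies

$$A\Omega\le\langle G_{\mathcal F}\rangle-TS(\omega_{\mathcal F}|\tau)+0.045n_x+0.17n_y+\nu\langle|X|\rangle.\tag{22}$$

Build a second mosaic from $\mathcal E$, and empty every cell that touches another leaf. Repeat the argument with $G(\omega_i)$ and $\Phi_{ij}$ in place of the $\Psi$'s, and "empty" in place of "full". All the explicit costs now vanish, leaving

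$$A'\Omega'\le\langle G(\omega_{\mathcal E})\rangle-TS(\omega_{\mathcal E}|\tau)+\nu\langle|X|\rangle.\tag{23}$$

By (i) and Eqs. (12) and (17), for small $\delta$ the two trial states have coverages $\rho\ge0.985(1-c\delta)\ge0.98$ and $\rho'\le c\delta^{3/4}\le0.01$.

### D. The jump

A bad cell has two edges in each direction, so

$$0.045n_x+0.17n_y\le0.43\langle|\mathcal B|\rangle+0.17n_c .$$

Also $\langle|X|\rangle\le5\langle|\mathcal B|\rangle+2n_c+O(L)$. Choose the parameters so that the three errors $\nu$ in Eqs. (18), (22) and (23) sum to at most $0.004$. Those equations then give

$$A\Omega+A'\Omega'\le-T\ln\Xi+O(L).\tag{24}$$

Restrict each trial state to ever larger boxes. For every $\mu$, the variational principle yields

$$p(\mu)\ge-\Omega/\ell+(\mu-\mu_L)\rho,\qquad p(\mu)\ge-\Omega'/\ell+(\mu-\mu_L)\rho'.\tag{25}$$

In particular, $\Delta=\ell p(\mu_L)+\Omega$ and $\Delta'=\ell p(\mu_L)+\Omega'$ are nonnegative. Since $p\ge0$ and $A+A'\le L^2+O(L)$, Eq. (24) gives

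$$A\Delta+A'\Delta'\le\ell L^2p(\mu_L)-T\ln\Xi+O(L)=o(L^2).$$

The last step uses the locally uniform convergence of convex functions. Both $A$ and $A'$ exceed $L^2/4$, so $\Delta$ and $\Delta'$ tend to zero.

Take a subsequence along which $\mu_L\to\mu_c$. Equation (25) shows that the right derivative of $p$ at $\mu_c$ is at least $0.98$ and the left derivative at most $0.01$. This proves (a). It also locates the transition:

$$|\mu_c-\mu_0|\le0.001J .$$

For atoms confined to the axes, use length in place of volume and omit the first three steps in the proof of Eq. (14). Every other estimate is unchanged.

## V. Heat capacity of Ne and Xe

The specific heat is $C/N=3/2-(T/\rho)\,\partial^2f/\partial T^2$. By (a), for $T<T_0$ and $0.01\le\rho\le0.98$,

$$f(T,\rho)=\rho\,\mu_c(T)-p(\mu_c(T)),\tag{26}$$

which is affine in $\rho$.

At high temperature, put $\mathcal A(T)=\int e^{-V/T}dx\,dz$ over one period. For small $r$,

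$$\rho\ln\frac{\rho}{\mathcal A}-\rho-\frac{c\rho}{T}\;\le\;\frac fT\;\le\;\rho\ln\frac{\rho}{\mathcal A-4\pi\rho r^3/3}-\rho+\frac{c\rho}{Tr^{12}}.\tag{27}$$

The lower bound follows from stability of the Lennard-Jones potential. For the upper bound, place the atoms successively at mutual distances of at least $r$. For atoms on the axes, replace $\mathcal A$ by 1 and $4\pi r^3/3$ by $2r$.

Let $T\to\infty$ and then $r\to0$. We find $f/T\to\rho\ln[\rho/\mathcal A(\infty)]-\rho$, which is strictly convex in $\rho$.

Suppose that $C$, and hence $f$, were analytic in $T$ on a neighborhood of $[T_0,\infty)$ for three coverages in $[0.01,0.98]$. Equation (26) imposes a linear relation among the three free energies. That relation would continue to all higher temperatures, contradicting strict convexity. This proves (b).

Equation (27) also connects with the peak that Ref. [1] attributes to excitation out of the groove. Put $V=\lambda V_0$ and $T=\lambda T'$, and let $\lambda\to\infty$. Then $f/T$ converges to its ideal-gas value. Since $f/T$ is concave in $1/T'$, the scaled energy converges too. The specific heat averaged over any interval of $T'$ thus tends to the single-atom result. In this sense that peak survives in the infinite system, alongside the singularity.

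For (10,10) tubes, $d=17$ Å, and the spacing condition is $\sigma\le4.25$ Å. The diameters listed in Ref. [7] are 2.8 Å for Ne, 3.4 Å for Ar, 3.6 Å for Kr and 4.1 Å for Xe. All four gases satisfy it.

## VI. Conclusions

We have proved that the dispersion force between smooth grooves produces first-order condensation, and with it a singular heat capacity. The result holds for the full 12-6 potential and at all temperatures below $T_0$. The proof does not need to decide whether the dense phase is fluid or ordered. It establishes, for a planar array, the kind of transition predicted by the approximate treatments of Refs. [6,7].

The principal limitation concerns the substrate. For atoms confined to the axes, the theorem applies with the physical parameters of Ne and Xe. With transverse motion it requires Eq. (1), which we have not verified at the physical gas-carbon strength. The value of $T_0$ implicit in the proof is far below the expected critical temperature. We have not determined the form of the singularity or treated the three-stripe and monolayer coverages.

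The geometry is also idealized. A real bundle has finitely many grooves, which need not be identical, and this will round the transition. Quantum effects and screening by the tubes have been omitted.

## References

1. D. E. Shai, N. M. Urban and M. W. Cole, arXiv:cond-mat/0702229.
2. N. M. Urban, S. M. Gatica, M. W. Cole and J. L. Riccardo, Phys. Rev. B **71**, 245410 (2005).
3. A. Šiber, arXiv:cond-mat/0212584; E. V. Manzhelii, I. A. Gospodarev and S. B. Feodosyev, arXiv:2506.20460.
4. M. I. Bagatskii, M. S. Barabashko and V. V. Sumarokov, Pis'ma Zh. Eksp. Teor. Fiz. **99**, 532 (2014).
5. R. Radhakrishnan and K. E. Gubbins, Phys. Rev. Lett. **79**, 2847 (1997); S. M. Gatica, M. J. Bojan, G. Stan and M. W. Cole, arXiv:cond-mat/0008206.
6. M. W. Cole *et al.*, Phys. Rev. Lett. **84**, 3883 (2000); M. E. Fisher, Phys. Rev. **162**, 480 (1967).
7. S. M. Gatica, M. M. Calbi and M. W. Cole, arXiv:cond-mat/0306614.
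8. C. S. Gardner and C. Radin, J. Stat. Phys. **20**, 719 (1979); S. Jansen, W. König, B. Schmidt and F. Theil, arXiv:1904.06169 and arXiv:2011.12213.
9. L. R. Fontes, D. H. U. Marchetti, I. Merola, E. Presutti and M. E. Vares, arXiv:1406.3293.
10. D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971); K. Johansson, Commun. Math. Phys. **169**, 521 (1995); J. L. Lebowitz, A. Mazel and E. Presutti, arXiv:cond-mat/9809145; Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825; D. Dereudre and C. Renaud-Chan, arXiv:2602.11078; OpenAI, "A continuum temperature singularity for a radial pair potential" and "A radial continuum phase transition with algebraic decay," preprints (2026), github.com/openai/math.
11. C. Carraro, Phys. Rev. B **61**, R16351 (2000).
12. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969), Chap. 3.
13. S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 7.
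14. See C. Bordenave, Y. Gousseau and F. Roueff, Adv. Appl. Probab. **38**, 31 (2006).
15. F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).
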